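\documentclass[12pt]{article}
\usepackage[a4paper,text={170mm,250mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[title,titletoc]{appendix}
\usepackage{hyperref}

\title{Phase Selection in Cooperative McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\allowdisplaybreaks[4]

\def\one{\mathbf 1}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\bQ{\mathbf Q}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bX{\mathbf X}
\def\bZ{\mathbf Z}
\def\R{\mathbb R}
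\def\DD{\mathcal D}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\VV{\mathcal V}
\def\WW{\mathcal W}
\def\suc{\mathsf s}
\def\xe{\varepsilon}
\def\d{\mathop{}\!\mathrm{d}}
\def\e{\mathrm e}
\def\inp#1#2{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
A cooperative McKean-Vlasov SDE can have many invariant measures, as well as periodic and chaotic solutions, while its $N$-particle system has a single stationary law. We prove that the particles select one stable invariant measure. For all but countably many values of a constant external field, the stationary empirical measure converges to a deterministic, Lyapunov stable invariant measure, with exponentially small error probability. The same holds at all times $t_N\to\infty$ with $N^{-1}\log t_N\to\lambda$, for any given initial law and any $\lambda\in[0,\infty]$. The noise may be multiplicative, the system need not be reversible or irreducible, and nothing is assumed about the limit sets of the equation. Every countable set occurs as the set of exceptional fields. The selected measure jumps at some field if and only if the equation has several invariant measures at some field. Under strong cooperation, the stationary law concentrates on stable invariant measures at the exceptional fields too. The proof places a finite Markov chain with generic transition exponents between any two particle systems with different fields.

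\medskip
\noindent{\bf MSC2020 subject classifications:} Primary 60K35, 37C65; secondary 60F10, 60E15, 60H10

\noindent{\bf Keywords:} Cooperative McKean-Vlasov SDEs, stochastic order, propagation of chaos, metastability, phase transitions
\end{abstract}

\tableofcontents

\section{Introduction}

A monotone dynamical system may have many stable states. By a construction of Smale \cite{Smale}, it may also carry periodic or chaotic motion on the sets that separate them; see Hirsch \cite{Hirsch} for the general theory. Liu-Qu-Yao-Zhi \cite{LQYZ} showed that the law of a cooperative McKean-Vlasov SDE evolves as such a system, and obtained multiple order-related invariant measures joined by monotone connecting orbits. Qu-Yao-Zhi \cite{QYZ} studied their stability and basins of attraction in dimension one. These works describe the possible steady states. Here we ask which of them is observed in the particle system that the equation models.

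We add a constant field $h\in\R$ in the direction $\one=(1,\dots,1)\in\R^d$ and study
\begin{equation}\label{eq:mv}
\d X_t=\big[b(X_t,\LL(X_t))+h\one\big]\d t+\sigma(X_t)\d W_t
\end{equation}
together with its particle system $\bX_t=(X^1_t,\dots,X^N_t)$,
\begin{equation}\label{eq:ps}
\d X^i_t=\big[b(X^i_t,\mu_{\bX_t})+h\one\big]\d t+\sigma(X^i_t)\d W^i_t,\qquad \mu_{\bx}:=\frac1N\sum_{i=1}^N\delta_{x^i}.
\end{equation}
The $W^i$ are independent $l$-dimensional Brownian motions. On bounded time intervals the empirical measure follows \eqref{eq:mv} as $N\to\infty$ \cite{Sznitman}. Under convexity or global stability assumptions this remains true uniformly in time \cite{DT,Malrieu}. It cannot remain true for all initial laws when \eqref{eq:mv} has several invariant measures, because \eqref{eq:ps} has only one stationary law $\Pi^N_h$. One then wants to know whether $\Pi^N_h$ has a limit, whether the particles become independent under it, and what is seen on the long time scales that precede stationarity.

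For gradient systems with additive noise, $\Pi^N_h$ is a Gibbs measure and concentrates on the minimisers of a free energy; see Dawson \cite{Dawson}, Dawson-G\"artner \cite{DG89} and Delgadino-Gvalani-Pavliotis-Smith \cite{DGPS}. For ferromagnets, convexity of the pressure is the classical route to uniqueness of the phase at all but countably many fields \cite{LM}. None of this is available without reversibility, which is already lost when the granular media equation is given multiplicative noise.

For non-reversible systems, the Freidlin-Wentzell theory \cite[Chapter 6]{FW} describes stationary and metastable states, provided that all limit sets lie in finitely many equivalence classes of the quasipotential. Borkar-Sundaresan \cite{BS} and Yasodharan-Sundaresan \cite{YS} carried it over to finite-state mean-field models under the same hypothesis. To single out one state, one must also exclude ties between quasipotentials, which can seldom be computed. Recently, Monmarch\'e \cite{Mon} for gradient diffusions, and Chan-ashing and Cormier \cite{CC} without gradient structure, proved that particles started near a given stable equilibrium stay there for an exponentially long time. These results are local and do not decide between equilibria. Closest to us are Bena\"im-Hirsch \cite{BH} and Jiang-Sheng-Wang \cite{JSW}. They show that small-noise limits of $C^1$ irreducible cooperative ODEs are carried by stable equilibria. Their theorems are finite dimensional and concern subsequential limits, which may be mixtures.

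We show that cooperation can take the place of both reversibility and the finiteness hypothesis. By Theorem \ref{thm:stationary}, for $h$ outside a countable set, the whole sequence $\Pi^N_h$ is chaotic and its limit is a stable invariant measure of \eqref{eq:mv}. Theorem \ref{thm:scales} gives the same conclusion on every time scale. Theorem \ref{thm:coexistence} treats the exceptional fields. The results cover all the models of \cite{LQYZ}, with no restriction on the strength of the attraction or of the noise (Theorem \ref{thm:examples}).

The main step is a separation result (Proposition \ref{prop:separation}). For fixed $N$, the systems with fields $h<h'$ are ordered. This says nothing about different values of $N$, and it does not prevent a limit from being random. We construct a third particle system, with field $(h+h')/2$, whose empirical measure is rounded at short intervals to a finite set independent of $N$. The gap between the fields absorbs the rounding errors, so the third system stays between the other two for exponentially long times. Its rounded state is a finite Markov chain with exponentially small transition probabilities. By randomising the rounding, we can move the exponents of this chain within open intervals, and so we can remove all ties. The chain then selects a state independent of $N$. This state lies above every limit for the field $h$ and below every limit for the field $h'$, up to an arbitrarily small error.

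Spending a small increase of a parameter to absorb errors is known in percolation as sprinkling. The analysis of the finite chain uses the graph method of \cite{FW}. The passage from order and ergodicity to synchronization is in the spirit of \cite{BuS,FGS}.

Section \ref{sec:frozen} introduces a one-sided transport distance and studies equations with a prescribed law in the drift. Section \ref{sec:particles} collects estimates for particle systems, and Section \ref{sec:separation} proves the separation result. Section \ref{sec:stability} deals with stability for \eqref{eq:mv}. The main theorems are proved in Section \ref{sec:proofs}, and Appendix \ref{app} contains two ergodic estimates.

\subsection{Notations}

\noindent\begin{tabular}{@{}p{0.15\textwidth}p{0.81\textwidth}@{}}
$x\le y$ & The coordinate order on $\R^d$; also $x\vee y$, $x\wedge y$, $x_+$ are taken coordinatewise\\
$\PP$, $\PP_2$ & Probability measures on $\R^d$, and those with $\|\mu\|_2^2:=\int|x|^2\d\mu<\infty$\\
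$\KK_R$ & The set $\{\mu\in\PP_2:\|\mu\|_2^2\le R\}$\\
$\WW_p$ & The $p$-Wasserstein distance\\
$\mu\le\nu$ & The stochastic order: $\int f\d\mu\le\int f\d\nu$ for bounded increasing Borel $f$; $\mu<\nu$ means in addition $\mu\ne\nu$\\
$[\mu,\nu]$ & The order interval $\{w\in\PP_2:\mu\le w\le\nu\}$\\
$\bar\mu$ & The number $\int\inp{\one}{x}\d\mu(x)$\\
$\Phi^h_t\mu$ & The law at time $t$ of the solution of \eqref{eq:mv} with initial law $\mu\in\PP_2$\\
$|\bx|$ & The Euclidean norm of $\bx\in(\R^d)^N$, so that $|\bx|^2=N\|\mu_{\bx}\|_2^2$
\end{tabular}

\medskip
An \emph{invariant measure} is a point of $\PP_2$ fixed by all $\Phi^h_t$. A sequence $p_N\ge0$ is \emph{exponentially small} if $\limsup_N N^{-1}\log p_N<0$.

\subsection{Main results}

The following three assumptions are in force throughout. They are Assumptions 1--3 of \cite{LQYZ}, except that $b$ is Lipschitz in the measure for $\WW_1$ rather than $\WW_2$.

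\begin{assumption}\label{asp:lip}
The drift $b\colon\R^d\times\PP_2\to\R^d$ is continuous, and for some $K>0$,
\[
\inp{x-y}{b(x,\mu)-b(y,\mu)}\le K|x-y|^2,\qquad |b(x,\mu)-b(x,\nu)|\le K\WW_1(\mu,\nu).
\]
\end{assumption}

\begin{assumption}\label{asp:coop}
For each $j$, one has $b_j(x,\mu)\le b_j(y,\nu)$ whenever $x\le y$, $x_j=y_j$ and $\mu\le\nu$. The coefficient $\sigma\colon\R^d\to\R^{d\times l}$ obeys $\sum_k|\sigma_{jk}(x)-\sigma_{jk}(y)|^2\le K|x_j-y_j|^2$.
\end{assumption}

\begin{assumption}\label{asp:diss}
The drift grows at most polynomially in $x$. For some $\alpha>\beta>0$, $\gamma>0$ and $0<\underline\sigma<\overline\sigma$,
\[
\inp{x}{b(x,\mu)}\le-\alpha|x|^2+\beta\|\mu\|_2^2+\gamma,\qquad \underline\sigma I_d\le\sigma\sigma^\top(x)\le\overline\sigma I_d .
\]
\end{assumption}

\begin{definition}\label{def:stable}
An invariant measure $m$ is \emph{stable} if, for all $R,\xe>0$, there is $\delta>0$ such that $\sup_{t\ge0}\WW_1(\Phi^h_t\mu,m)\le\xe$ whenever $\mu\in\KK_R$ and $\WW_1(\mu,m)\le\delta$. It is \emph{exponentially attracting} if, for every $R$, there are $\delta,C,c>0$ such that $\WW_1(\Phi^h_t\mu,m)\le C\e^{-ct}$ for all such $\mu$.
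\end{definition}

A stable invariant measure is Lyapunov stable in $(\PP_2,\WW_2)$; see Remark \ref{rem:W2}.

\begin{definition}\label{def:branch}
A \emph{branch} is a family $(m_h^-,m_h^+)_{h\in\R}$ of invariant measures of $\Phi^h$ such that $m_h^-\le m_h^+\le m_g^-$ for $h<g$, and
\[
\lim_{g\uparrow h}m_g^\pm=m_h^-,\qquad\lim_{g\downarrow h}m_g^\pm=m_h^+\qquad\text{in }\WW_1 .
\]
Its \emph{jump set} is $\HH=\{h:m_h^-\ne m_h^+\}$. For $h\notin\HH$ we write $m_h=m_h^\pm$.
\end{definition}

The jump set is at most countable, since the intervals $(\bar m_h^-,\bar m_h^+)$, $h\in\HH$, are nonempty and disjoint.

\begin{theorem}[Stationary phase selection]\label{thm:stationary}
Under Assumptions \ref{asp:lip}--\ref{asp:diss}, there is a unique branch $(m^\pm_h)$, with jump set $\HH$, that has the following properties.
\begin{enumerate}
\item For every $h\notin\HH$ and $\xe>0$,
\begin{equation}\label{eq:main}
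\limsup_{N\to\infty}\frac1N\log\Pi^N_h\big\{\bx:\WW_1(\mu_{\bx},m_h)>\xe\big\}<0 .
\end{equation}
In particular, the law of any $k$ particles under $\Pi^N_h$ converges weakly to $m_h^{\otimes k}$. For $h\in\HH$, \eqref{eq:main} holds with the distance to $[m_h^-,m_h^+]$ in place of the distance to $m_h$.
\item The measure $m_h$ is stable for every $h\notin\HH$, and exponentially attracting for Lebesgue-almost every $h$.
\item The set $\HH$ is nonempty if and only if \eqref{eq:mv} has more than one invariant measure for some $h\in\R$.
\end{enumerate}
\end{theorem}

Part (iii) identifies two notions of phase transition: non-uniqueness for the nonlinear equation, and a discontinuity in the stationary state of the large particle system.

\begin{definition}
Let $\mu\in\PP_2$ and $\lambda\in[0,\infty]$. A sequence $(\bx^N,t_N)$ of initial configurations and times is \emph{$(\mu,\lambda)$-admissible} if $\WW_2(\mu_{\bx^N},\mu)\to0$, $t_N\to\infty$ and $N^{-1}\log t_N\to\lambda$. We then write $\mu^{N,h}_t$ for the empirical measure at time $t$ of \eqref{eq:ps} started from $\bx^N$.
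\end{definition}

\begin{theorem}[Phase selection on every time scale]\label{thm:scales}
Under Assumptions \ref{asp:lip}--\ref{asp:diss}, for every $\mu\in\PP_2$ and $\lambda\in[0,\infty]$ there is a branch $m_h^\pm(\mu,\lambda)$, with jump set $\HH(\mu,\lambda)$, that has the following properties.
\begin{enumerate}
\item For every $h\notin\HH(\mu,\lambda)$, every $(\mu,\lambda)$-admissible sequence and every $\xe>0$,
\[
\limsup_{N\to\infty}\frac1N\log\bP\Big(\WW_1\big(\mu^{N,h}_{t_N},m_h(\mu,\lambda)\big)>\xe\Big)<0 .
\]
\item Theorem \ref{thm:stationary}\textnormal{(ii)} holds for this branch.
\item For $h\notin\HH(\mu,0)$, one has $m_h(\mu,0)=\lim_{t\to\infty}\Phi^h_t\mu$ in $\WW_1$. For every $h$ there is $\Lambda(h)<\infty$ such that $m_h^\pm(\mu,\lambda)=m_h^\pm$ for all $\mu$ and all $\lambda>\Lambda(h)$.
\end{enumerate}
\end{theorem}

By conditioning, the convergence in (i) holds in probability for independent initial positions with law $\mu$. To treat all fields we use one more condition.

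\begin{assumption}\label{asp:strong}
There is $K_0>0$ such that $b(x,\nu)-b(x,\mu)\ge K_0(\bar\nu-\bar\mu)\one$ for all $x$ and all $\mu\le\nu$.
\end{assumption}

\begin{theorem}[Coexistence]\label{thm:coexistence}
Under Assumptions \ref{asp:lip}--\ref{asp:strong}, for every $h\in\R$ there is a $\WW_1$-compact set $L_h\subset[m_h^-,m_h^+]$ of stable invariant measures such that $\Pi^N_h\{\WW_1(\mu_{\bx},L_h)>\xe\}$ is exponentially small for every $\xe>0$.
\end{theorem}

Thus periodic orbits, chaotic sets and backward limits of connecting orbits are not seen in the stationary particle system, whatever the field.

\begin{theorem}[Granular media and two-species models]\label{thm:examples}
Consider on $\R$ the equation
\[
\d X_t=\big[-V'(X_t)-\chi(X_t-\bE X_t)+h\big]\d t+\sigma(X_t)\d W_t .
\]
Let $\chi>0$. Let $V'$ be locally Lipschitz and of polynomial growth, with $V''$ bounded below and $\liminf_{|x|\to\infty}V'(x)/x>0$. Let $\sigma$ be Lipschitz with $0<\inf\sigma^2\le\sup\sigma^2<\infty$.
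\begin{enumerate}
\item Theorems \ref{thm:stationary}--\ref{thm:coexistence} apply to this equation. They also apply to the two-species model of \cite[Theorem 1.5]{LQYZ}, for all positive interaction and noise strengths.
\item In the parameter ranges of \cite[Theorems 1.2--1.5]{LQYZ}, one has $\HH\ne\emptyset$. In those of \cite[Theorems 1.2 and 1.5]{LQYZ}, where the invariant measures at $h=0$ are $\mu_{-1}<\mu_0<\mu_1$, the law of $\mu_{\bx}$ under $\Pi_0^N$ converges to $\frac12(\delta_{\mu_{-1}}+\delta_{\mu_1})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
For every countable set $S\subset\R$ there is a one-dimensional equation satisfying Assumptions \ref{asp:lip}--\ref{asp:diss} such that $\HH=S$, and such that $\mu_{\bx}$ has no deterministic limit under $\Pi^N_h$ for any $h\in S$.
\end{theorem}

\begin{remark}
Take $\sigma=I_d$ and $b(x,\mu)=-Ax+G(\int y\d\mu)$, with $A>0$ and $G$ bounded and Lipschitz. The mean of \eqref{eq:mv} solves $\dot u=-Au+G(u)+h\one$.

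If $G$ is order-preserving, Assumptions \ref{asp:lip}--\ref{asp:diss} hold. Every $C^1$ cooperative vector field on a box has the form $-Au+G(u)$ with such a $G$. So our hypotheses allow all the dynamics of \cite{Smale}, and infinitely many equivalence classes.

Cooperation cannot be dropped. If $d=2$, $A=1$ and $G(u)=(2u+u^\perp)/\sqrt{1+|u|^2}$, then for small $|h|$ the ODE has one equilibrium, which is a source. Hence \eqref{eq:mv} has no stable invariant measure for a whole interval of fields.
\end{remark}

\begin{remark}
We obtain no closed formula for $m_h$. At a jump we do not determine the weights of the coexisting phases, except by symmetry.
\end{remark}

\section{One-Sided Distance and Frozen Equations}\label{sec:frozen}

The cone of the stochastic order has empty interior \cite[Section 2.2]{LQYZ}, so the order does not survive small errors. We first quantify its failure by a distance. We then show that ordered drifts repair the failure exponentially fast.

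Our assumptions are invariant under $x\mapsto-x$, which reverses the order. Every one-sided statement below therefore has a \emph{mirror image}.

\subsection{A one-sided transport distance}

Put $\rho(x,y)=|x-y|\wedge1$ and $\rho_+(x,y)=|(x-y)_+|\wedge1$. For $\mu,\nu\in\PP$ let
\[
\WW(\mu,\nu)=\min\bE\rho(\xi,\xi'),\qquad\DD(\mu,\nu)=\min\bE\rho_+(\xi,\xi'),
\]
where $(\xi,\xi')$ ranges over the couplings of $\mu$ and $\nu$. Both satisfy the triangle inequality, and $\DD\le\WW\le\WW_1$. By Strassen's theorem, $\DD(\mu,\nu)=0$ exactly when $\mu\le\nu$, and
\begin{equation}\label{eq:mean}
\WW_1(\mu,\nu)\le\bar\nu-\bar\mu\qquad\text{if }\mu\le\nu\text{ in }\PP_2 .
\end{equation}
The metric $\WW$ induces weak convergence, and each $\KK_R$ is compact for it. Topological notions refer to $\WW$ unless we say otherwise. By \eqref{eq:mean}, monotone families in $\KK_R$ converge.

For configurations we set $\rho(\bx,\by)=N^{-1}\sum_i\rho(x^i,y^i)$, and likewise for $\rho_+$. By Birkhoff's theorem, $\WW(\mu_{\bx},\mu_{\by})$ and $\DD(\mu_{\bx},\mu_{\by})$ are the minima of $\rho(\bx,\by)$ and $\rho_+(\bx,\by)$ over the relabellings of $\by$.

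\begin{lemma}\label{lem:distance}
Let $A_R=3\sqrt d\,(1+2\sqrt R)$. For $\mu,\nu\in\KK_R$,
\[
b(\cdot,\mu)\le b(\cdot,\nu)+KA_R\sqrt{\DD(\mu,\nu)}\,\one,\qquad
\WW_1(\mu,\nu)\le A_R\sqrt{\DD(\mu,\nu)\vee\DD(\nu,\mu)} .
\]
In particular, $\WW$ and $\WW_1$ are uniformly equivalent on $\KK_R$.
\end{lemma}

\begin{proof}
Let $(\xi,\xi')$ be optimal for $\DD(\mu,\nu)$, and let $U=(\xi-\xi')_+$. Then
\[
\bE|U|\le\bE(|U|\wedge1)+(\bE|U|^2)^{1/2}\,\bP(|U|>1)^{1/2}\le(1+2\sqrt R)\sqrt{\DD(\mu,\nu)} .
\]
The law of $\xi'+U$ dominates $\mu$ and is within $\WW_1$-distance $\bE|U|$ of $\nu$. This gives the first bound. We also have $\bar\mu-\bar\nu\le\sqrt d\,\bE|U|$, and the corresponding bound with $\mu$ and $\nu$ exchanged. The second claim now follows from $\bE|\xi-\xi'|\le2\bE\inp{\one}{U}+\bar\nu-\bar\mu$.
\end{proof}

\subsection{Comparison and synchronization}

For a field $g$, put $\gamma_g=2\gamma+d\overline\sigma+dg^2/(\alpha-\beta)$. Assumption \ref{asp:diss} gives
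\begin{equation}\label{eq:lyap}
2\inp{x}{b(x,\nu)+g\one}+|\sigma(x)|^2\le-(\alpha+\beta)|x|^2+2\beta\|\nu\|_2^2+\gamma_g .
\end{equation}
We always take $R$ so large that $\gamma_g\le(\alpha-\beta)R$ for the fields under consideration. Then $\KK_R$ is positively invariant under $\Phi^g$ and contains all its invariant measures.

Let $\VV_R$ be the class of drifts $v_t=b(\cdot,\nu_t)+g_t\one$, where $(\nu_t,g_t)$ is deterministic and piecewise continuous, $\nu_t\in\KK_R$, and $\gamma_{g_t}\le(\alpha-\beta)R$. The \emph{frozen equation} $\d Y_t=v_t(Y_t)\d t+\sigma(Y_t)\d W_t$ has continuous, monotone and coercive coefficients, so it has unique global strong solutions. The same is true of \eqref{eq:ps}. We write $\varphi^v_{s,t}(x)$ for the solution started from $x$ at time $s$, and $P^v_{s,t}$ for its transition kernel. By \eqref{eq:lyap}, the map $\mu\mapsto\mu P^v_{s,t}$ preserves $\KK_R$. In this section, constants $C\ge1$, $c>0$ and $\theta\in(0,\frac12]$ depend only on $R$ and on the coefficients.

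\begin{lemma}\label{lem:comparison}
Let $Y$ solve the frozen equation with $v\in\VV_R$, and let $\d X_t=u_t\d t+\sigma(X_t)\d W_t$ with $u$ progressively measurable.
\begin{enumerate}
\item If $X_0\le Y_0$ and $u_t\le v_t(X_t)$ before a stopping time $\zeta$, then $X_t\le Y_t$ for all $t\le\zeta$.
\item $\bE|X_t-Y_t|\le\bE|X_0-Y_0|+\int_0^t\bE\big(2K|X_s-Y_s|+|u_s-v_s(X_s)|\big)\d s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=(X-Y)_+=X\vee Y-Y$. Cooperation gives $v_{t,j}(X)\le v_{t,j}(X\vee Y)$ whenever $U_j>0$. Hence $\inp{U}{u-v(Y)}\le\inp{U}{v(X\vee Y)-v(Y)}\le K|U|^2$ before $\zeta$. By It\^o's formula and the condition on $\sigma$, the drift of $|U|^2$ is at most $3K|U|^2$. This proves (i). For (ii), apply It\^o's formula to $(r+|X-Y|^2)^{1/2}$ and let $r\downarrow0$.
\end{proof}

By (ii) and Gronwall's inequality,
\begin{equation}\label{eq:continuity}
\WW_1(\Phi^h_t\mu,\Phi^g_t\nu)\le\e^{3Kt}\big(\WW_1(\mu,\nu)+\sqrt d\,t\,|h-g|\big).
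\end{equation}
So $\Phi^h$ is a continuous semiflow on the compact space $\KK_R$. By \cite[Proposition 3.4]{LQYZ}, $\Phi^h_t\mu\le\Phi^g_t\nu$ whenever $\mu\le\nu$ and $h\le g$.

The next estimate is a form of Harris' theorem. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:harris}
For $v\in\VV_R$ and $s\le t$, one has $\WW_1(\delta_xP^v_{s,t},\delta_yP^v_{s,t})\le C\e^{-c(t-s)}(1+|x|+|y|)$.
\end{lemma}

The order turns this statement about laws into a statement about paths with the same noise.

\begin{lemma}\label{lem:sync}
For $v\in\VV_R$ and $t\ge0$,
\[
\bE\sup_{u\ge t}|\varphi^v_{0,u}(x)-\varphi^v_{0,u}(y)|\le C\e^{-ct}\rho(x,y)^\theta(1+|x|+|y|).
\]
\end{lemma}

\begin{proof}
Let $\Delta_u$ be the difference of the two solutions. Both lie between the solutions started from $x\wedge y$ and $x\vee y$. By Lemma \ref{lem:harris},
\[
\bE|\Delta_n|\le\bE\inp{\one}{\varphi^v_{0,n}(x\vee y)}-\bE\inp{\one}{\varphi^v_{0,n}(x\wedge y)}\le C\e^{-cn}(1+|x|+|y|).
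\]
Lemma \ref{lem:comparison}(ii) gives $\bE|\Delta_n|\le\e^{2Kn}\rho(x,y)(1+|x|+|y|)$. Take the geometric mean of the two bounds, with a small weight $\theta$ on the second. This gives the claimed estimate for $\bE|\Delta_n|$, with a smaller $c$.

The process $\e^{-3Ku}|\Delta_u|^2$ is a nonnegative supermartingale. Given the past at time $n$, the event $\sup_{[n,n+1]}|\Delta|>r$ thus has probability at most $\e^{3K}|\Delta_n|^2/r^2$. Integration in $r$ gives $\bE\sup_{[n,n+1]}|\Delta|\le2\e^{3K/2}\bE|\Delta_n|$. Now sum over $n\ge\lfloor t\rfloor$.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $v,v'\in\VV_R$ and $\mu,\nu\in\KK_R$.
\begin{enumerate}
\item If $v_s\le v'_s$ for $0\le s<t$, then $\DD(\mu P^v_{0,t},\nu P^{v'}_{0,t})\le C\e^{-ct}\DD(\mu,\nu)^\theta$. In particular, if $(\mu_t)_{t\le0}$ and $(\nu_t)_{t\le0}$ evolve in $\KK_R$ with drifts $v\le v'$, then $\mu_0\le\nu_0$.
\item $\WW_1(\mu P^v_{0,t},\mu P^{v'}_{0,t})\le C\sum_{0\le n\le t}\e^{-c(t-n)}\sup_{n\le s<n+1}\|v_s-v'_s\|_\infty$.
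\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(\xi,\xi')$ be optimal for $\DD(\mu,\nu)$. Since $\varphi^v_{0,t}(\xi)\le\varphi^{v'}_{0,t}(\xi\vee\xi')$, the left side is at most $\bE|\varphi^{v'}_{0,t}(\xi\vee\xi')-\varphi^{v'}_{0,t}(\xi')|$. Note that $\rho(\xi\vee\xi',\xi')=\rho_+(\xi,\xi')$. The bound follows from Lemma \ref{lem:sync} and the inequalities of Cauchy-Schwarz and Jensen. For the last assertion, let the initial time tend to $-\infty$.

(ii) Let $f$ be $1$-Lipschitz, $n'=(n+1)\wedge t$, and $f_n=P^{v'}_{n',t}f-P^{v'}_{n',t}f(0)$. Then
\[
\mu P^v_{0,t}f-\mu P^{v'}_{0,t}f=\sum_{0\le n\le t}\mu P^v_{0,n}\big(P^v_{n,n'}-P^{v'}_{n,n'}\big)f_n ,
\]
and $|f_n(x)|\le C\e^{-c(t-n)}(1+|x|)$ by Lemma \ref{lem:harris}. Differences of drifts in $\VV_R$ are uniformly bounded. So the Girsanov density between the two equations on $[n,n']$ differs from $1$ by at most $C\sup_{n\le s<n+1}\|v_s-v'_s\|_\infty$ in $L^2$. Apply the Cauchy-Schwarz inequality to each term.
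\end{proof}

\begin{remark}\label{rem:W2}
It\^o's formula gives $\bE|\varphi^v_{0,t}(x)|^p\le|x|^p+C$ for $p=2,4$. Hence, for $\mu\in\KK_R$,
\[
\sup_{t\ge0}\int_{|x|>r}|x|^2\d\Phi^h_t\mu\le\int\min\big\{|x|^2+C,\,r^{-2}(|x|^4+C)\big\}\d\mu .
\]
If $\mu_n\to m$ in $\WW_2$, the measures $\Phi^h_{t_n}\mu_n$ therefore have uniformly integrable second moments, for any times $t_n$. If $m$ is stable, they converge to $m$ weakly, and hence in $\WW_2$.
\end{remark}

\section{Estimates for Particle Systems}\label{sec:particles}

We need three kinds of estimates: control of the second moment over exponentially long times, a crude bound on the mixing time, and concentration on finite time intervals. The first is stated so as to cover the rounded system of Section \ref{sec:separation}.

\subsection{Confinement and mixing}

\begin{lemma}\label{lem:moment}
For every $H_0>0$ there are $\vartheta,C_0>0$ with the following property. Suppose that $\bZ_0$ is deterministic and that, up to a stopping time $\zeta$,
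\[
\d Z^i_t=\big[b(Z^i_t,\mu_{\bZ_t})+r^i_t\big]\d t+\sigma(Z^i_t)\d W^i_t,\qquad|r^i_t|\le H_0,
\]
apart from jumps at a discrete set of fixed times that do not increase $|\bZ|$. Then
\[
\bE\,\e^{\vartheta|\bZ_{t\wedge\zeta}|^2}\le\e^{\vartheta|\bZ_0|^2}+t\,\e^{C_0N}.
\]
If $\sqrt d\,|h|\le H_0$, the solution of \eqref{eq:ps} also satisfies $\bE\,\e^{\vartheta|\bX_t|^2}\le\e^{-t}\e^{\vartheta|\bX_0|^2}+\e^{C_0N}$.
\end{lemma}

\begin{proof}
The drift of $|\bZ|^2$ is at most $-(\alpha-\beta)|\bZ|^2+CN$. Its quadratic variation grows at rate at most $4\overline\sigma|\bZ|^2$. With $\vartheta=(\alpha-\beta)/(4\overline\sigma)$, the drift of $\e^{\vartheta|\bZ|^2}$ is thus at most
\[
\vartheta\,\e^{\vartheta|\bZ|^2}\big(-\tfrac12(\alpha-\beta)|\bZ|^2+CN\big)\le\e^{C_0N}-\e^{\vartheta|\bZ|^2}.
\]
Both claims follow by localisation and Fatou's lemma.
\end{proof}

The proof of the following lemma is in Appendix \ref{app}.

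\begin{lemma}\label{lem:mixing}
For every $H_0>0$ there are $C,\Lambda>0$ such that, for $\sqrt d\,|h|\le H_0$, the system \eqref{eq:ps} has a unique stationary law $\Pi^N_h$, with $\int\e^{\vartheta|\bx|^2}\d\Pi^N_h\le\e^{C_0N}$, and for $\bX_0=\bx$,
\[
\|\LL(\bX_t)-\Pi^N_h\|_{\mathrm{TV}}\le C\big(1+|\bx|^2/N\big)\exp\big(-\lfloor t\rfloor\e^{-\Lambda N}\big).
\]
\end{lemma}

\subsection{Concentration}

For a configuration $\bx$, let $\varphi^v_{s,t}(\bx)$ be the configuration whose $i$-th particle solves the frozen equation from $x^i$, driven by $W^i$. These particles are independent. The point of the next lemma is that the rate $M$ can be prescribed.

\begin{lemma}\label{lem:super}
Given $R,M>0$ and an accuracy $\xe>0$, the following holds for all small $\delta,\tau>0$ and all large $T$. For every $N$, every $v\in\VV_R$ and all $\bx,\by$ with $|\bx|^2,|\by|^2\le2RN$, each of these events has probability at least $1-\e^{-MN}$:
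\begin{enumerate}
\item $\sup_{t\ge0}\rho(\varphi^v_{0,t}(\bx),\varphi^v_{0,t}(\by))\le\xe$, provided that $\rho(\bx,\by)\le\delta$;
\item $\sup_{t\ge T}\rho(\varphi^v_{0,t}(\bx),\varphi^v_{0,t}(\by))\le\xe$;
\item $\sup_{t\le\tau}\rho(\varphi^v_{0,t}(\bx),\bx)\le\xe$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the supremum inside the average over particles. In each case we get an average of independent variables in $[0,1]$, with some mean $p$. By Chernoff's bound, it exceeds $\xe$ with probability at most $\exp(N(p\e^s-s\xe))$, for any $s>0$. Take $s=(M+1)/\xe$. It then suffices to ensure that $p\le\e^{-s}$.

Lemma \ref{lem:sync} and the Cauchy-Schwarz inequality give $p\le C\delta^\theta$ in (i) and $p\le C\e^{-cT}$ in (ii). In (iii), a fraction at most $2R/r^2$ of the particles start outside the ball of radius $r$. On the ball of radius $r+1$ the coefficients are bounded uniformly in $v$. So $p\le2R/r^2+C_r\sqrt\tau$ for $\tau\le1$.
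\end{proof}

We shall use a law of large numbers for independent variables $\boldsymbol\xi=(\xi^1,\dots,\xi^N)$ whose average law $\nu$ lies in $\KK_R$:
\begin{equation}\label{eq:lln}
\bE\,\WW_1(\mu_{\boldsymbol\xi},\nu)^2\le\epsilon_N,\qquad\text{where }\epsilon_N\to0\text{ depends only on }R\text{ and }d .
\end{equation}
To see this, map $\R^d$ to a finite set, moving each $x$ by at most $r(1+|x|^2)$. This gives $\bE\,\WW_1(\mu_{\boldsymbol\xi},\nu)\le2r(1+R)+C_rN^{-1/2}$ for every $r>0$. The variance is at most $R/N$ by the Efron-Stein inequality.

\begin{lemma}\label{lem:lln}
For fixed $h,R,t,\xe$, the quantity $\sup_{\mu_{\bx}\in\KK_R}\bP_{\bx}\big(\WW(\mu_{\bX_t},\Phi^h_t\mu_{\bx})>\xe\big)$ is exponentially small.
\end{lemma}

\begin{proof}
Let $G=\WW(\mu_{\bX_t},\Phi^h_t\mu_{\bx})$ and $v_s=b(\cdot,\Phi^h_s\mu_{\bx})+h\one$. The particles of $\varphi^v_{0,s}(\bx)$ have average law $\Phi^h_s\mu_{\bx}$. Compare them with $\bX_s$ by Lemma \ref{lem:comparison}(ii). Then \eqref{eq:lln} and Gronwall's inequality give $\bE G\le C\sqrt{\epsilon_N}$.

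Regard $G$ as a bounded functional of $W=(W^1,\dots,W^N)$. The Bou\'e-Dupuis formula \cite{BD} states that
\[
\log\bE\,\e^{sG}=\sup_u\bE\Big[sG\Big(W+\int_0^\cdot u\Big)-\frac12\int_0^t|u|^2\Big],
\]
where $u$ ranges over the square integrable progressively measurable controls. The drift of \eqref{eq:ps} is one-sided Lipschitz on $\R^{dN}$ with constant $2K$. So the controlled solution satisfies $\bE|\bX^u_t-\bX_t|^2\le C\,\bE\int_0^t|u|^2$, with $C$ independent of $N$. Since $G$ is an $N^{-1/2}$-Lipschitz function of $\bX_t$, we get $\log\bE\,\e^{s(G-\bE G)}\le Cs^2/N$. Chernoff's bound completes the proof.
\end{proof}

\section{Separation by a Finite Markov Chain}\label{sec:separation}

This section is devoted to the following statement. Its essential feature is that the measure $a_*$ is deterministic and independent of $N$.

\begin{proposition}\label{prop:separation}
Let $\mu\in\PP_2$, $\lambda\in[0,\infty)$, $h<h'$ and $\xe>0$. There are $a_*\in\PP_2$ and $\kappa>0$ such that, for every $(\mu,\lambda)$-admissible sequence and all large $N$,
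\[
\bP\big(\DD(\mu^{N,h}_{t_N},a_*)>\xe\big)+\bP\big(\DD(a_*,\mu^{N,h'}_{t_N})>\xe\big)\le\e^{-\kappa N}.
\]
\end{proposition}

We first study finite chains without ties. We then build one from a particle system, and compare it with \eqref{eq:ps}.

\subsection{Chains with generic exponents}

The next lemma is a version of Freidlin's theorem on metastable states \cite[Section 6.6]{FW}. We include a short proof because we need an exponential error bound.

\begin{lemma}\label{lem:chain}
Let $F$ be a finite set, $\suc\colon F\to F$ a map, $a_0\in F$ and $\lambda\in[0,\infty)$. Let $p_N$ be stochastic matrices on $F$ such that
\[
N^{-1}\log p_N(a,a')\to-I(a,a')\in[-\infty,0)\qquad\text{for all }a'\ne\suc(a).
\]
Suppose that the finite numbers $I(a,a')$, together with $\lambda$ if $\lambda>0$, are linearly independent over $\mathbb Q$. Then there are a periodic orbit $\Gamma$ of $\suc$ and $\kappa>0$ with the following property. If $n_N\to\infty$ and $N^{-1}\log n_N\to\lambda$, then $p_N^{n_N}(a_0,F\setminus\Gamma)\le\e^{-\kappa N}$ for large $N$.
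\end{lemma}

\begin{proof}
If $\lambda=0$, the chain follows $\suc$ for $n_N$ steps, except with exponentially small probability. We take for $\Gamma$ the cycle in which the orbit of $a_0$ ends.

Let $\lambda>0$, and set $I(a,\suc(a))=0$. A \emph{forest} is a set of arrows on $F$ without cycles or loops, with at most one arrow leaving each point. Its \emph{roots} are the points that no arrow leaves. Following the arrows from $a_0$ leads to a root, called the root of $a_0$. For $q>0$, give a forest $f$ with $r(f)$ roots the weight $q^{r(f)}\prod_{(a\to a')\in f}p_N(a,a')$. The matrix-forest theorem \cite{CA} says that
\[
\pi_q(a):=\sum_{n\ge0}q(1+q)^{-n-1}p_N^n(a_0,a)
\]
equals the weight of the forests in which $a$ is the root of $a_0$, divided by the weight of all forests. For $q=\e^{-\ell N}$, the weight of $f$ decays exponentially at the rate $\ell\,r(f)+\sum_fI(a,a')$, which we call its cost.

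Call $f$ \emph{optimal} if it has minimal cost for $\ell=\lambda$. The minimum is finite, as the empty forest shows. By linear independence, all optimal forests have the same number of roots and the same set $S$ of arrows of positive cost. Put $\phi(a)=a'$ if $(a\to a')\in S$, and $\phi(a)=\suc(a)$ if no arrow of $S$ leaves $a$. Every arrow of an optimal forest has the form $a\to\phi(a)$. Let $\Gamma$ be the cycle in which the $\phi$-orbit of $a_0$ ends.

Let $u$ be the root of $a_0$ in an optimal forest, so that $\phi(u)=\suc(u)$. The point $\suc(u)$ lies in the tree of $u$, for otherwise adding the arrow $u\to\suc(u)$ would save $\lambda$. Hence $u\in\Gamma$. Given $w\in\Gamma\setminus\{u\}$, remove the arrow leaving $w$ and add $u\to\suc(u)$. In the new forest $w$ is the root of $a_0$, and the cost has dropped by $I(w,\phi(w))$. So $I(w,\phi(w))=0$. We conclude that $\Gamma$ is a periodic orbit of $\suc$, and that it is exactly the set of roots of $a_0$ in optimal forests.

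The same forests minimise the cost for $\ell=\lambda\pm\eta$, if $\eta\in(0,\lambda)$ is small. So there is $\kappa>0$ such that, for $q_\pm=\e^{-(\lambda\pm\eta)N}$ and large $N$,
\[
\pi_{q_\pm}(F\setminus\Gamma)\le\e^{-3\kappa N},\qquad\pi_{q_\pm}(w)\ge\e^{-\kappa N}\quad(w\in\Gamma).
\]
The measure $\pi_q$ is the law of the chain at an independent geometric time. Hence the probability of not visiting $\Gamma$ by time $n_N$ is at most $\pi_{q_-}(F\setminus\Gamma)+(1+q_-)^{-n_N}\le2\e^{-3\kappa N}$. Moreover $\pi_qp_N\le(1+q)\pi_q$. For $w\in\Gamma$ and $n\le n_N\le1/q_+$, this gives
\[
p_N^n(w,F\setminus\Gamma)\le(1+q_+)^n\,\frac{\pi_{q_+}(F\setminus\Gamma)}{\pi_{q_+}(w)}\le\e^{1-2\kappa N}.
\]
The strong Markov property at the first visit to $\Gamma$ finishes the proof.
\end{proof}

\subsection{Construction of the rounded particle system}

Fix $\mu,\lambda,h,h',\xe$ as in Proposition \ref{prop:separation}. Put $h_0=(h+h')/2$ and $M=\lambda+2$. Take $\vartheta,C_0$ from Lemma \ref{lem:moment} with $H_0=1+\sqrt d\,(|h|\vee|h'|)$. Choose $R$ large, and then $\xe_1\in(0,\xe/2]$, so that
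\begin{equation}\label{eq:R}
\vartheta R\ge\vartheta(\|\mu\|_2^2+1)+C_0+M,\qquad KA_R\sqrt{2\xe_1}\le\min\{1,h_0-h\}.
\end{equation}
With these $R$ and $M$, apply Lemma \ref{lem:super} to choose, in this order:
\begin{enumerate}[label=(P\arabic*)]
\item $\delta_1\in(0,\xe_1/2)$ such that (i) holds with accuracy $\xe_1/2$ at initial distance $2\delta_1$;
\item $T$ and $\tau=T/k_0$, with $k_0$ an integer, such that (ii) and (iii) hold with accuracy $\delta_1/2$;
\item $\delta\in(0,\delta_1/2)$ such that (i) holds with accuracy $\delta_1/(2k_0)$ at initial distance $\delta$.
\end{enumerate}
None of these numbers depends on $N$.

\medskip
\noindent\textbf{The states.} Fix $r\in(0,1)$ with $(1-r)\sqrt R<\delta/3$. For $\nu\in\KK_R$, let $a$ be the image of $\nu$ under $x\mapsto rx$. Choose configurations $\bz^N(a)$ whose empirical measures converge to $a$ in $\WW_2$, with $\bz^N(a)=0$ if $\|a\|_2=0$. Since $\|\cdot\|_2$ is lower semicontinuous, there is an open $\WW$-ball $U_a\subset\PP$ about $\nu$, of radius less than $\delta/3$, on which $\|\cdot\|_2\ge\frac{1+r}2\|\nu\|_2$. Let $B_a$ be the concentric closed ball of half the radius.

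By compactness, there is a finite set $F\subset\KK_{r^2R}$ such that the balls $B_a$, $a\in F$, cover $\KK_R$. For large $N$ and all $a\in F$,
\begin{equation}\label{eq:round}
\mu_{\by}\in U_a\quad\Longrightarrow\quad\WW(\mu_{\by},\mu_{\bz^N(a)})\le\delta\quad\text{and}\quad|\bz^N(a)|\le|\by| .
\end{equation}

\medskip
\noindent\textbf{One step.} For $a\in F$, let $v^a=b(\cdot,a)+h_0\one$ and $Q_a=P^{v^a}_{0,\tau}$. Let $\mathsf P^N_a$ be the law of the empirical measure of $\varphi^{v^a}_{0,\tau}(\bz^N(a))$. We use Sanov's theorem for independent variables drawn from a Feller kernel, at points whose empirical measures converge (\cite[Theorem 3.5]{DG87}; see also \cite[Corollary 4.6.14]{DZ}). It says that $\mathsf P^N_a$ satisfies the large deviation principle on $(\PP,\WW)$, with speed $N$ and good rate function
\[
J_a(\nu)=\sup_{f\in C_b(\R^d)}\Big\{\int f\d\nu-\int\log(Q_a\e^f)\d a\Big\}.
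\]
This function is convex, and it vanishes at $aQ_a$ by Jensen's inequality. Differentiating at $f=0$ shows that it has no other zero. As $aQ_a\in\KK_R$, we can choose $\suc(a)\in F$ with $aQ_a\in U_{\suc(a)}$.

With probability tending to one, a step from $\bz^N(a)$ ends in $U_{\suc(a)}$ and has $\rho$-length at most $\delta_1/2$. So \eqref{eq:round} gives, for large $N$,
\begin{equation}\label{eq:successor}
\WW\big(\mu_{\bz^N(a)},\mu_{\bz^N(\suc(a))}\big)\le\delta_1 .
\end{equation}

\medskip
\noindent\textbf{The exponents.} For $a'\ne\suc(a)$, consider the closed set $E_{a,a'}=B_{a'}\setminus U_{\suc(a)}$. If $\inf_{E_{a,a'}}J_a=\infty$, set $I(a,a')=\infty$. Otherwise the infimum is positive, and it is attained at some $\nu\in U_{a'}$. For small $s>0$, the measure $(1-s)\nu+s\,aQ_a$ is still in $U_{a'}$, and by convexity it has a strictly smaller rate. We can therefore choose
\begin{equation}\label{eq:window}
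\inf_{U_{a'}}J_a<I(a,a')<\inf_{E_{a,a'}}J_a .
\end{equation}
These numbers range over nonempty open intervals. We choose them so that the independence hypothesis of Lemma \ref{lem:chain} holds.

\medskip
\noindent\textbf{The rounding.} An outcome $\nu\in\PP$ of a step from $a$ is rounded to a state in $F$ as follows. Each $a'\ne\suc(a)$ with $I(a,a')<\infty$ and $\nu\in U_{a'}$ is chosen with probability
\[
\e^{-NI(a,a')}/\mathsf P^N_a(U_{a'}).
\]
These probabilities tend to zero, by \eqref{eq:window} and the large deviation lower bound. With the remaining probability we apply a default rule. If $\nu\in\KK_R\setminus U_{\suc(a)}$, we choose the first $a'$ with $\nu\in B_{a'}$, in a fixed ordering of $F$. Otherwise we choose $\suc(a)$. Note that an outcome $\nu\in\KK_R$ is always rounded to a state $a'$ with $\nu\in U_{a'}$.

Let $p_N(a,a')$ be the probability that a step from $a$ is rounded to $a'$. For $a'\ne\suc(a)$,
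\[
\e^{-NI(a,a')}\le p_N(a,a')\le\e^{-NI(a,a')}+\mathsf P^N_a(E_{a,a'}).
\]
By \eqref{eq:window} and the large deviation upper bound, $N^{-1}\log p_N(a,a')\to-I(a,a')$. So Lemma \ref{lem:chain} applies to $p_N$.

\medskip
\noindent\textbf{The process.} Start from $Y_0\in F$ and a relabelling $\bZ_0$ of $\bz^N(Y_0)$. On $[k\tau,(k+1)\tau)$, the particles $Z^i$ solve the frozen equation with drift $v^{Y_k}$ and noises $W^i$. At time $(k+1)\tau$, round the empirical measure of $\bZ_{(k+1)\tau-}$ to a state $Y_{k+1}$, using fresh randomness. Then let $\bZ_{(k+1)\tau}$ be a relabelling of $\bz^N(Y_{k+1})$ that is $\rho$-closest to $\bZ_{(k+1)\tau-}$. The sequence $(Y_k)$ is a Markov chain with matrix $p_N$. Define
\[
\zeta=\inf\big\{t:\ |\bZ_t|^2\ge RN\ \text{ or }\ \WW(\mu_{\bZ_t},Y_{\lfloor t/\tau\rfloor})\ge\xe_1\big\}.
\]
By \eqref{eq:round}, each jump at a time $k\tau\le\zeta$ has $\rho$-size at most $\delta$ and does not increase $|\bZ|$. Before $\zeta$, the drift differs from $b(\cdot,\mu_{\bZ_t})$ by at most $H_0$, by \eqref{eq:R} and Lemma \ref{lem:distance}. So Lemma \ref{lem:moment} controls the first condition in $\zeta$, and (P2) controls the second. For large $N$ we obtain
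\begin{equation}\label{eq:zeta}
\bP(\zeta\le t)\le\e^{-\vartheta RN}\big(\e^{\vartheta|\bZ_0|^2}+t\,\e^{C_0N}\big)+(1+t/\tau)\,\e^{-MN}.
\end{equation}

\subsection{Comparison and proof of the separation result}

Let $\bX$ solve \eqref{eq:ps} with the field $h$ and the same Brownian motions as $\bZ$. Put $\zeta_X=\inf\{t:|\bX_t|^2\ge RN\}$. By Lemma \ref{lem:moment}, \eqref{eq:zeta} also holds with $\zeta_X$ and $\bX_0$ in place of $\zeta$ and $\bZ_0$.

\begin{lemma}\label{lem:window}
There is $C_1<\infty$ such that the following holds for large $N$. Let $\bX_0,\bZ_0,Y_0$ be deterministic, with $\rho_+(\bX_0,\bZ_0)\le2\delta_1$. Outside an event of probability at most $C_1\e^{-MN}$, the inequality $\zeta\wedge\zeta_X>T$ implies
\[
\sup_{t\le T}\rho_+(\bX_t,\bZ_t)\le\xe_1\qquad\text{and}\qquad\rho_+(\bX_T,\bZ_T)\le\delta_1 .
\]
\end{lemma}

\begin{proof}
We may assume that $|\bX_0|^2<RN$, so that $|\bX_0\vee\bZ_0|^2\le2RN$. The drift of $\bZ$ on $[0,T)$ is random, but it has at most $|F|^{k_0}$ possible values. We treat them one at a time. Fix $(a^0,\dots,a^{k_0-1})\in F^{k_0}$. Let $\varphi$ be the frozen flow whose drift is $v^{a^k}$ on $[k\tau,(k+1)\tau)$, and define
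\[
S_0(t)=\rho\big(\varphi_{0,t}(\bX_0\vee\bZ_0),\varphi_{0,t}(\bZ_0)\big),\qquad
S_k(t)=\rho\big(\varphi_{k\tau,t}(\bZ_{k\tau-}),\varphi_{k\tau,t}(\bZ_{k\tau})\big),\quad1\le k\le k_0 .
\]
Note that $\rho(\bX_0\vee\bZ_0,\bZ_0)\le2\delta_1$. Apply (P1) and (P2) to $S_0$. Apply (P3) to $S_k$, conditionally on the past at time $k\tau$. Outside an event of probability at most $(k_0+2)\e^{-MN}$,
\begin{equation}\label{eq:S}
\sup_{t\le T}S_0(t)\le\frac{\xe_1}2,\qquad S_0(T)\le\frac{\delta_1}2,\qquad\sup_{k\tau\le t\le T}S_k(t)\le\frac{\delta_1}{2k_0}\quad\text{if }\zeta\ge k\tau .
\end{equation}
Discard these events for all sequences in $F^{k_0}$. This gives $C_1=(k_0+2)|F|^{k_0}$.

Let $\zeta'=\inf\{t:\rho_+(\bX_t,\bZ_t)\ge\xe_1\}$. For $t<\zeta\wedge\zeta_X\wedge\zeta'$ we have $\DD(\mu_{\bX_t},Y_{\lfloor t/\tau\rfloor})\le2\xe_1$. Lemma \ref{lem:distance} and \eqref{eq:R} then give
\[
b(\cdot,\mu_{\bX_t})+h\one\le b(\cdot,Y_{\lfloor t/\tau\rfloor})+h_0\one .
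\]
Apply Lemma \ref{lem:comparison}(i) to each particle, stopping also at the first time $k\tau$ with $Y_k\ne a^k$. On the event that $\zeta\wedge\zeta_X>T$ and $Y_k=a^k$ for all $k<k_0$, we get
\[
\bX_t\le\varphi_{0,t}(\bX_0\vee\bZ_0)\qquad\text{for }t\le\zeta'\wedge T .
\]
On the same event $\bZ$ follows $\varphi$ between its jumps. Telescoping over the jumps yields
\[
\rho_+(\bX_t,\bZ_t)\le S_0(t)+\sum_{1\le k\le t/\tau}S_k(t)\qquad\text{for }t\le\zeta'\wedge T .
\]
By \eqref{eq:S}, the right side is less than $\xe_1$. Right continuity then forces $\zeta'>T$. At $t=T$ the right side is at most $\delta_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:separation}]
Choose $a_0\in F$ with $\mu\in U_{a_0}$. Let $\Gamma$ be given by Lemma \ref{lem:chain}, and fix any $a_*\in\Gamma$. In this proof, an event is \emph{negligible} if its probability is at most $\e^{-\kappa N}$ for large $N$, with $\kappa>0$ independent of the admissible sequence. Write
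\[
t_N=(n_N+|F|)T+u_N,\quad 0\le u_N<T,\qquad\GG_a=\big\{\bx:\DD(\mu_{\bx},\mu_{\bz^N(a)})\le\delta_1\big\},
\]
where $n_N$ is an integer. Since $t_N+T\le\e^{(\lambda+1)N}$ for large $N$, the event $\{\zeta_X\le t_N+T\}$ is negligible by \eqref{eq:R} and \eqref{eq:zeta}.

\medskip
\noindent\textbf{Claim 1.} Outside a negligible event, $\bX_{n_NT}\in\GG_a$ for some $a\in\Gamma$.

\noindent\textbf{Proof of Claim 1:} For large $N$ we have $\mu_{\bx^N}\in U_{a_0}$. By \eqref{eq:round}, we can start the rounded system from $Y_0=a_0$ with $\rho(\bx^N,\bZ_0)\le\delta$ and $|\bZ_0|\le|\bx^N|$. Then $\{\zeta\le t_N\}$ is negligible. Apply Lemma \ref{lem:window} on the first $n_N$ intervals of length $T$. The total error is at most $C_1n_N\e^{-MN}$, which is negligible. So $\bX_{n_NT}\in\GG_{Y_{k_0n_N}}$, and Lemma \ref{lem:chain} gives $Y_{k_0n_N}\in\Gamma$, both outside negligible events.

\medskip
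\noindent\textbf{Claim 2.} Let $\bX_0\in\GG_a$. Outside an event that is negligible uniformly in $\bX_0$ and $a$, the inequality $\zeta_X>T$ implies
\[
\bX_T\in\GG_{\suc^{k_0}(a)}\cap\GG_{\suc^{k_0+1}(a)},\qquad\DD\big(\mu_{\bX_u},\suc^{\lfloor u/\tau\rfloor}(a)\big)\le2\xe_1\quad\text{for }u\le T .
\]

\noindent\textbf{Proof of Claim 2:} Couple $\bX$ with a rounded system started from $a$, labelled so that $\rho_+(\bX_0,\bZ_0)\le\delta_1$. Since $\|a\|_2^2\le r^2R$, the event $\{\zeta\le T\}$ is negligible by \eqref{eq:zeta}. So is the event that $Y$ fails to follow $\suc$ during $k_0$ steps. Lemma \ref{lem:window} now gives $\bX_T\in\GG_{\suc^{k_0}(a)}$ and the bound on $\DD$.

By \eqref{eq:successor}, we may also start a rounded system from $\suc(a)$, with $\rho_+(\bX_0,\bZ_0)\le2\delta_1$. The same argument gives $\bX_T\in\GG_{\suc^{k_0+1}(a)}$. The conclusions concern $\bX$ alone, so they hold simultaneously.

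\medskip
Apply Claim 2 on the intervals that follow time $n_NT$, using the Markov property. After $j$ intervals, $\bX$ belongs to $\GG_a$ for $j+1$ consecutive points $a$ of the cycle $\Gamma$. After $|F|$ intervals, it belongs to $\GG_a$ for every $a\in\Gamma$. Apply Claim 2 once more, with the point $a\in\Gamma$ for which $\suc^{\lfloor u_N/\tau\rfloor}(a)=a_*$. Outside a negligible event, we obtain $\DD(\mu^{N,h}_{t_N},a_*)\le2\xe_1\le\xe$.

The rounded system, $\Gamma$ and $a_*$ were defined without reference to the direction of the order, and $h'-h_0=h_0-h$. So the mirror images of Lemma \ref{lem:window} and of the two claims apply to the field $h'$, with the same $a_*$. They give $\DD(a_*,\mu^{N,h'}_{t_N})\le\xe$ outside a negligible event.
\end{proof}

\section{Barriers and Stability of Invariant Measures}\label{sec:stability}

We now turn to the deterministic semiflow. First we show that every branch consists of stable measures away from its jumps. Then we prepare the tools for Theorem \ref{thm:coexistence}. Here $C,c,\theta$ are the constants of Lemma \ref{lem:repair}.

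\subsection{Stability along a branch}

\begin{lemma}\label{lem:barrier}
Let $v\in\VV_R$, $y_0\in\KK_R$ and $y_t=y_0P^v_{0,t}$. Suppose that, for some $\eta>0$,
\[
b(\cdot,y_t)+(h+\eta\,\e^{-ct/2})\one\le v_t\qquad\text{for all }t\ge0 .
\]
Then there is $\delta>0$ such that every $w\in\KK_R$ with $\DD(w,y_0)\le\delta$ satisfies
\[
\DD(\Phi^h_tw,y_t)\le C\e^{-ct}\DD(w,y_0)^\theta\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Choose $\delta$ with $KA_R\sqrt{C\delta^\theta}<\eta$. Let $t_*$ be the first time at which $KA_R\sqrt{\DD(\Phi^h_tw,y_t)}\ge\eta\,\e^{-ct/2}$. For $t<t_*$, Lemma \ref{lem:distance} gives $b(\cdot,\Phi^h_tw)+h\one\le v_t$. By Lemma \ref{lem:repair}(i), the claimed bound holds for $t\le t_*$. Our choice of $\delta$ then forces $t_*=\infty$.
\end{proof}

Call $\nu\in\PP_2$ an \emph{upper barrier} for the field $h$ if it is invariant for a time-independent frozen drift $v$ with $b(\cdot,\nu)+(h+\eta)\one\le v$ for some $\eta>0$. \emph{Lower barriers} are the mirror notion.

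The \emph{prolongation} $\QQ(e)$ of $e\in\PP_2$ is the set of limits of sequences $\Phi^h_{t_n}w_n$, where $t_n\ge0$ and $w_n\to e$ with bounded second moments. By compactness, an invariant measure $e$ is stable if and only if $\QQ(e)=\{e\}$. Lemma \ref{lem:barrier} shows that
\begin{equation}\label{eq:barrier}
\QQ(e)\le\nu\qquad\text{for every upper barrier }\nu\ge e .
\end{equation}

\begin{proposition}\label{prop:branch}
Let $(m_h^\pm)$ be a branch with jump set $\HH$.
\begin{enumerate}
\item If $h\notin\HH$, then $m_h$ is stable.
\item If $g\mapsto\bar m_g^+$ is differentiable at $h$, then $h\notin\HH$ and $m_h$ is exponentially attracting.
\item If $\HH=\emptyset$, then $m_h$ is the only invariant measure of $\Phi^h$, for every $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $g>h$, the measure $m_g^+$ is an upper barrier above $m_h$. Letting $g\downarrow h$ in \eqref{eq:barrier} gives $\QQ(m_h)\le m_h$. The mirror argument gives $\QQ(m_h)\ge m_h$.

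(ii) Continuity at $h$ and \eqref{eq:mean} give $h\notin\HH$. Take $R$ large for the fields in $[h-1,h+1]$. Let $D$ be the derivative at $h$, and put
\[
A=K(D+1)+\sqrt d,\qquad\nu_s=m^+_{h+s},\qquad v^s=b(\cdot,\nu_s)+(h+s)\one .
\]
Choose $q\in(\e^{-c/2},1)$ so close to $1$ that $CA\sum_{n\ge1}\e^{-cn}(q^{-n}-1)\le1/(2K)$. Put $s_k=q^ks_0$. If $s_0\in(0,1]$ is small, differentiability gives $\bar\nu_{s_k}-\bar\nu_{s_{k+1}}\le(D+1)(s_k-s_{k+1})$ for all $k\ge0$. Hence $\|v^{s_j}-v^{s_k}\|_\infty\le A(s_j-s_k)$ for $j\le k$.

Let $v_t=v^{s_k}$ on $[k,k+1)$, and $v_t=v^{s_0}$ for $t<0$. Let $y_t$ be the frozen evolution that equals $\nu_{s_0}$ for $t\le0$. Compare $v$ with the constant drift $v^{s_k}$ by Lemma \ref{lem:repair}(ii), and let the initial time tend to $-\infty$. For $t\in[k,k+1)$ this gives
\[
\WW_1(y_t,\nu_{s_k})\le CAs_k\sum_{n\ge1}\e^{-cn}(q^{-n}-1)\le\frac{s_k}{2K}.
\]
Thus $b(\cdot,y_t)+(h+s_k/2)\one\le v_t$, and Lemma \ref{lem:barrier} applies with $\eta=s_0/2$. Moreover $m_h\le y_0$ and $\WW_1(y_t,m_h)=O(q^t)$. So $\DD(\Phi^h_tw,m_h)=O(q^t)$, uniformly over $w\in\KK_R$ near $m_h$. The mirror bound and Lemma \ref{lem:distance} complete the proof.

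(iii) Let $e$ be invariant for the field $h$. By Lemma \ref{lem:repair}(i), we have $e\le m_g$ as soon as
\begin{equation}\label{eq:sweep}
b(\cdot,e)+h\one\le b(\cdot,m_g)+g\one .
\end{equation}
This holds for $g\ge h+K\WW_1(e,m_h)$, because $m_h\le m_g$. By continuity, there is a least $g_1\ge h$ with $e\le m_{g_1}$. If $g_1>h$, some $g\in(h,g_1)$ satisfies $K\WW_1(m_g,m_{g_1})\le g-h$. Then \eqref{eq:sweep} holds for this $g$, a contradiction. So $e\le m_h$, and the mirror argument gives $e\ge m_h$.
\end{proof}

\subsection{Strongly cooperative equations}

In this subsection Assumption \ref{asp:strong} holds. We fix $h$, absorb it into $b$, and write $\Phi=\Phi^0$. A \emph{monotone connecting orbit} from $e$ to $e'\ne e$ is an increasing or decreasing entire orbit $(y_t)_{t\in\R}$ that converges in $\WW_2$ to $e$ as $t\to-\infty$ and to $e'$ as $t\to\infty$. We shall use the following result.

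\begin{theorem}[{\cite[Theorem 4.4 and Section 6]{LQYZ}}]\label{thm:DH}
If $e<e'$ are invariant measures and $[e,e']$ contains no other invariant measure, then there is a monotone connecting orbit from $e$ to $e'$ or from $e'$ to $e$.
\end{theorem}

A \emph{trap} is a $1$-Lipschitz function $\psi\colon(\PP,\WW)\to[0,1]$ with this property: for every large $R$ there is $\delta_*>0$ such that $\psi(\Phi_tw)\to0$ as $t\to\infty$, uniformly over $w\in\KK_R$ with $\psi(w)\le\delta_*$. A measure $\nu$ is \emph{escaping} if there are a trap $\psi$ with $\psi(\nu)>0$ and measures $w_n\to\nu$, with bounded second moments, such that $\lim_{t\to\infty}\psi(\Phi_tw_n)=0$ for every $n$.

A compact set $B\subset\KK_R$ is \emph{minimal} if it is nonempty, $\Phi_tB=B$ for all $t\ge0$, and no smaller compact set has these properties. The sliding argument in the next proof goes back to Hirsch's limit set dichotomy \cite{Hirsch}. The first trap plays the role of the dual attractor in \cite{BH,JSW}.

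\begin{lemma}\label{lem:escaping}
\begin{enumerate}
\item If a minimal set $B$ has more than one point, then all its points are escaping.
\item The backward limit of a monotone connecting orbit is escaping.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $B$ contains no invariant measure. Hence no $k\in B$ satisfies $\Phi_uk\ge k$ for all small $u>0$, since its orbit would be monotone and would converge. The same holds with the inequality reversed.

Let $\psi(w)=\max_{k\in B}\DD(k,w)$. If $\psi(w)=0$, then $w\ge B$, and so $w\notin B$ by the previous remark. Thus $\psi>0$ on $B$, and $\bar w-\bar k$ has a positive lower bound over $k\in B$ and $w\in\KK_R\cap\{\psi=0\}$. By Assumption \ref{asp:strong} and compactness, there is $\xe_0>0$ such that $b(\cdot,k)\le b(\cdot,w)$ for all $k\in B$ and all $w\in\KK_R$ with $\psi(w)\le\xe_0$. Lemma \ref{lem:repair}(i) and $\Phi_tB=B$ now give $\psi(\Phi_tw)\le C\e^{-ct}\psi(w)^\theta$, up to the first time at which $\psi(\Phi_tw)$ reaches $\xe_0$. That time is infinite if $C\psi(w)^\theta<\xe_0$. So $\psi$ is a trap.

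Let $\nu\in B$, and let $X$ solve \eqref{eq:mv} with initial law $\nu$. For $s_0\in(0,1]$, let $w$ be the law of the coordinatewise supremum $\sup_{u\le s_0}X_u$. Then $w\ge\Phi_u\nu$ for $u\le s_0$. Since $\bE\sup_{u\le1}|X_u|^2<\infty$, we have $w\to\nu$ in $\WW_2$ as $s_0\to0$. It remains to show that $\psi(\Phi_tw)\to0$.

Let $\Omega$ be the $\omega$-limit set of the pair $(w,\nu)$, a compact invariant set of the product semiflow. Put
\[
s_*=\sup\big\{s:\ \Phi_uk\le w'\text{ for all }u\in[0,s]\text{ and }(w',k)\in\Omega\big\}\ge s_0 ,
\]
and suppose that $s_*<\infty$. The supremum is attained, because the order is closed. If $w'=\Phi_{s_*}k$ for some $(w',k)\in\Omega$, then $w'\in B$ and $\Phi_uw'\ge\Phi_u\Phi_{s_*-u}k=w'$ for $u\le s_*$, which is impossible. So $\Phi_{s_*}k<w'$ throughout $\Omega$. By Assumption \ref{asp:strong} and compactness, $b(\cdot,\Phi_sk)\le b(\cdot,w')$ on $\Omega$ for all $s$ near $s_*$. Apply Lemma \ref{lem:repair}(i) along backward orbits in $\Omega$. It gives $\Phi_sk\le w'$ on $\Omega$ for these $s$, contrary to the definition of $s_*$.

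Therefore $s_*=\infty$. Forward orbits are dense in $B$, so every limit point $w'$ of $\Phi_tw$ satisfies $w'\ge B$, as required.

(ii) By symmetry, let $(y_t)$ increase from $e$ to $e'$. Take a point $y=y_{t_0}\ne e'$ of the orbit, so that $y$ is not invariant. Let $\Psi(y)$ be the invariant measure of the frozen drift $b(\cdot,y)$; see \cite[Section 5.1]{LQYZ}. Since $y_t\le y\le e'$ for $t\le t_0$, Lemma \ref{lem:repair}(i) gives $y\le\Psi(y)\le e'$. Also $\Psi(y)\ne y$, as $y$ is not invariant. By Assumption \ref{asp:strong},
\begin{equation}\label{eq:Psi}
\Psi(y)\text{ is a lower barrier, and }\ e\le y<\Psi(y)\le e' .
\end{equation}
By the mirror image of Lemma \ref{lem:barrier}, $\psi=\DD(\Psi(y),\cdot)$ is a trap. It is positive at $e$ and vanishes at $e'$. Take $w_n=y_{-n}$.
\end{proof}

\begin{lemma}\label{lem:upper}
An invariant measure $e$ satisfies $\QQ(e)\le e$ in each of the following cases:
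\begin{enumerate}[label=\textnormal{(\alph*)}]
\item there is no invariant measure $e'>e$;
\item a decreasing connecting orbit ends at $e$;
\item there is an increasing family $(f_s)_{0\le s\le s^*}$ of invariant measures, with $s^*>0$, $f_0=e$ and $\bar f_s=\bar e+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $g>0$ we have $\Phi^g_te\ge e$ for all $t$. So this orbit increases to an invariant measure $e_g$ of $\Phi^g$, which is an upper barrier. As $g\downarrow0$, the $e_g$ decrease to a limit above $e$. It is invariant by \eqref{eq:continuity}, so it equals $e$. Now use \eqref{eq:barrier}.

(b) The orbit contains points $y\ne e$ arbitrarily close to $e$. By the mirror image of \eqref{eq:Psi}, each interval $[e,y]$ contains an upper barrier. Use \eqref{eq:barrier} again.

(c) Choose $\tau\in(0,1]$ with $K^2\e^{2K}\tau\le K_0/2$. Fix $s\in(0,s^*]$, and put $s_k=s(1-\e^{-ck\tau/2})$ and $\Delta_k=s_{k+1}-s_k$. Let $v_t=b(\cdot,f_{s_{k+1}})$ on $[k\tau,(k+1)\tau)$, and $y_t=eP^v_{0,t}$. By comparison and induction on $k$,
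\[
y_t\le y'_t:=f_{s_k}P^v_{k\tau,t}\le f_{s_{k+1}}\qquad\text{for }t\in[k\tau,(k+1)\tau].
\]
Lemma \ref{lem:comparison}(ii) gives $\WW_1(y'_t,f_{s_k})\le K\e^{2K}\tau\Delta_k$. By Assumption \ref{asp:strong}, for $t\in[k\tau,(k+1)\tau)$,
\[
b(\cdot,y_t)\le b(\cdot,f_{s_k})+\tfrac12K_0\Delta_k\one\le v_t-\tfrac12K_0\Delta_k\one .
\]
As $\Delta_k$ is a constant multiple of $\e^{-ck\tau/2}$, Lemma \ref{lem:barrier} applies. Since $y_t\le f_s$, it gives $\QQ(e)\le f_s$. Let $s\downarrow0$.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

The first three theorems are statements about one set, which we introduce now. Let $L_h(\mu,\lambda)$ consist of those $\nu\in\PP$ such that, for all $r,\kappa>0$, some $(\mu,\lambda)$-admissible sequence satisfies
\[
\limsup_{N\to\infty}\frac1N\log\bP\big(\WW(\mu^{N,h}_{t_N},\nu)<r\big)>-\kappa .
\]
Define $L_h$ in the same way, with $\mu_{\bx}$ under $\Pi^N_h$ in place of $\mu^{N,h}_{t_N}$. These sets are closed, and they have three further properties.

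\begin{enumerate}[label=(L\arabic*)]
\item By Lemmas \ref{lem:moment} and \ref{lem:mixing}, the empirical measure lies outside $\KK_R$ with probability at most $\e^{-N}$, for large $N$ and some $R$ that is locally uniform in $h$. So $L_h(\mu,\lambda)$ is a compact subset of $\KK_R$. Every other point has a neighbourhood of exponentially small probability. By compactness and Lemma \ref{lem:distance}, $L_h(\mu,\lambda)$ is nonempty, and $\bP(\WW_1(\mu^{N,h}_{t_N},L_h(\mu,\lambda))>\xe)$ is exponentially small for every $\xe>0$. The same holds for $L_h$ and $\Pi^N_h$.
\item Let $\Lambda(h)$ be the constant of Lemma \ref{lem:mixing} for $H_0=\sqrt d\,(|h|+1)$. If $\lambda>\Lambda(h)$ and $|g-h|\le1$, the total variation distance in that lemma decays faster than every exponential in $N$. Hence $L_g(\mu,\lambda)=L_g$.
\item If $h<h'$, $\nu\in L_h(\mu,\lambda)$ and $\nu'\in L_{h'}(\mu,\lambda)$, then $\nu\le\nu'$. Indeed, for $\lambda<\infty$, Proposition \ref{prop:separation} gives $\DD(\nu,a_*)\le\xe$ and $\DD(a_*,\nu')\le\xe$. So $\DD(\nu,\nu')\le2\xe$ for every $\xe>0$. By (L2), with a finite $\lambda>\Lambda(h)\vee\Lambda(h')$, the property extends to $L_h$ and $L_{h'}$, and then to $\lambda=\infty$.
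\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
We omit $(\mu,\lambda)$ from the notation for the branch. Pick $\nu_g\in L_g(\mu,\lambda)$ for each $g$. By (L1) and (L3), the limits
\[
m_h^-=\lim_{g\uparrow h}\nu_g,\qquad m_h^+=\lim_{g\downarrow h}\nu_g
\]
exist, and $m_h^-\le L_h(\mu,\lambda)\le m_h^+\le m_g^-$ for $h<g$. They have the one-sided limits required in Definition \ref{def:branch}. By \eqref{eq:mean}, the set $\HH(\mu,\lambda)$ where they differ is countable. For $h\notin\HH(\mu,\lambda)$ we have $L_h(\mu,\lambda)=\{m_h\}$, and (L1) gives (i).

If $(\bx^N,t_N)$ is admissible, then so is $(\bx^N,t_N+t)$. For $h\notin\HH(\mu,\lambda)$, part (i), Lemma \ref{lem:lln} and the Markov property therefore give $\Phi^h_tm_h=m_h$. By \eqref{eq:continuity}, $m_h^\pm$ is invariant for the remaining $h$ as well. Thus we have a branch. Part (ii) follows from Proposition \ref{prop:branch}, since a monotone function is differentiable almost everywhere.

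The second assertion of (iii) follows from (L2), once the stationary branch is defined as the branch for $\lambda=\infty$. For the first, let $s_n\to\infty$, and fix $\bx^N$ with $\WW_2(\mu_{\bx^N},\mu)\to0$. By Lemma \ref{lem:lln} and \eqref{eq:continuity}, there are strictly increasing integers $N_n\ge s_n$ such that
\[
\bP\big(\WW(\mu^{N,h}_{s_n},\Phi^h_{s_n}\mu)>1/n\big)\le1/n\qquad\text{for }N\ge N_n .
\]
Set $t_N=s_n$ for $N_n\le N<N_{n+1}$. This sequence is $(\mu,0)$-admissible. So (i) gives $\Phi^h_{s_n}\mu\to m_h(\mu,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Take the branch just constructed for $\lambda=\infty$. By (L2), it is built from the sets $L_h$, so (L1) gives \eqref{eq:main} and its version for $h\in\HH$. The law $\Pi^N_h$ is exchangeable, by uniqueness. Convergence of the empirical measure to $m_h$ is then equivalent to convergence of the marginals to $m_h^{\otimes k}$ \cite[Proposition 2.2]{Sznitman}. Property (i) determines $m_h$ off a countable set, so it determines the branch. Parts (ii) and (iii) follow from Proposition \ref{prop:branch} and from the fact that $m_h^-\ne m_h^+$ are two invariant measures when $h\in\HH$.
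\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coexistence}]
Absorb $h$ into $b$, and write $L=L_h$ and $\Pi^N=\Pi^N_h$. By (L1), we only have to show that every point of $L$ is a stable invariant measure. Below, $R$ is as large as in (L1), and $\KK_R$ contains the measures considered. Claim 2 uses the classical balance of fluxes in and out of an attracting region; compare Ruelle \cite{Ruelle}.

\medskip
\noindent\textbf{Claim 1.} One has $\QQ(\nu)\subset L$ for all $\nu\in L$, and $\Phi_tL=L$ for all $t\ge0$.

\noindent\textbf{Proof of Claim 1:} Let $w_n\to\nu$ and $\Phi_{t_n}w_n\to z$. Fix $r>0$, and put $\delta_n=\WW(w_n,\nu)+1/n$. Let $\mu_{\bx}\in\KK_R$ with $\WW(\mu_{\bx},\nu)<1/n$. Let $\bQ$ be the law on $[0,t_n]$ of independent particles started from $\bx$, with drift $v_t=b(\cdot,\Phi_tw_n)$. By Lemmas \ref{lem:distance} and \ref{lem:repair}(i), their average law satisfies
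\[
\WW_1(\mu_{\bx}P^v_{0,t},\Phi_tw_n)^2\le C\e^{-ct}\delta_n^\theta .
\]
Girsanov's theorem and \eqref{eq:lln} bound the relative entropy with respect to the law $\bP_{\bx}$ of \eqref{eq:ps}:
\[
\mathrm{Ent}(\bQ|\bP_{\bx})\le\frac{K^2N}{2\underline\sigma}\int_0^{t_n}\bE_{\bQ}\,\WW_1(\mu_{\bX_t},\Phi_tw_n)^2\d t\le CN(\delta_n^\theta+t_n\epsilon_N).
\]
Let $A=\{\WW(\mu_{\bX_{t_n}},z)<r\}$. For large $n$, and then large $N$, we have $\bQ(A)\ge\frac12$, uniformly in $\bx$. The entropy inequality $\bQ(A)\log(1/\bP_{\bx}(A))\le\mathrm{Ent}(\bQ|\bP_{\bx})+\log2$ then bounds $\bP_{\bx}(A)$ from below. Integrate over $\bx$ with respect to $\Pi^N$. By stationarity and $\nu\in L$,
\[
\limsup_{N\to\infty}\frac1N\log\Pi^N\{\WW(\mu_{\bx},z)<r\}\ge-2C\delta_n^\theta .
\]
Letting $n\to\infty$ gives $z\in L$. In particular, $\Phi_tL\subset L$.

Now let $\bX$ be stationary. By (L1) and Lemma \ref{lem:lln}, $\mu_{\bX_t}$ lies in any given neighbourhood of the compact set $\Phi_tL$, except with exponentially small probability. Hence $L\subset\Phi_tL$.

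\medskip
\noindent\textbf{Claim 2.} No point of $L$ is escaping.

\noindent\textbf{Proof of Claim 2:} Suppose that $\nu\in L$ is escaping, with data $\psi,\delta_*,w_n$. Put $\delta=\frac12\min\{\delta_*,\psi(\nu)\}$. For large $n$ there is $t_n$ with $\psi(\Phi_{t_n}w_n)=\delta$. By Claim 1, some $z\in L$ has $\psi(z)=\delta$.

Choose $T$ such that $\psi\circ\Phi_T<\delta/4$ on $\KK_R\cap\{\psi\le\delta_*\}$. Let $G=\{\bx:\psi(\mu_{\bx})<\delta/2\}$. For the stationary process,
\[
\bP(\bX_0\notin G,\ \bX_T\in G)=\bP(\bX_0\in G,\ \bX_T\notin G).
\]
By (L1) and Lemma \ref{lem:lln}, the right side is exponentially small. For large $N$, the left side is at least $\frac12\Pi^N\{\mu_{\bx}\in\KK_R,\ \WW(\mu_{\bx},z)<\delta/2\}$. This contradicts $z\in L$.

\medskip
\noindent\textbf{Claim 3.} Every invariant measure $e\in L$ is stable.

\noindent\textbf{Proof of Claim 3:} By symmetry, it suffices to prove $\QQ(e)\le e$. Let $E^+$ be the set of invariant measures $e'>e$, so that $E^+\cup\{e\}$ is compact. If $E^+$ is empty, use Lemma \ref{lem:upper}(a).

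If $E^+$ is nonempty and compact, take $e'\in E^+$ with minimal $\bar e'$, and apply Theorem \ref{thm:DH}. By Claim 2 and Lemma \ref{lem:escaping}(ii), the connecting orbit does not start at $e$. So Lemma \ref{lem:upper}(b) applies.

In the remaining case, $e$ is a limit of points of $E^+$. Suppose that $w_n\to e$ in $\KK_R$ and $\Phi_{t_n}w_n\to z\not\le e$. Choose $e'\in E^+$ with $z\not\le e'$. We show that every invariant measure $f$ with $e<f\le e'$ belongs to $L$. The function
\[
\Delta(w)=\inf_{x,j}\big(b_j(x,f)-b_j(x,w)\big)
\]
is continuous on $\KK_R$, and $\Delta(e)>0$. Let $u_n\in(0,\infty]$ be the first zero of $t\mapsto\Delta(\Phi_tw_n)$, for large $n$. Lemma \ref{lem:repair}(i) gives $\DD(\Phi_tw_n,f)\le C\,\WW(w_n,e)^\theta$ for $t\le u_n$. As $z\not\le f$, we have $u_n<t_n$ for large $n$. Any limit point $f'$ of $\Phi_{u_n}w_n$ satisfies $f'\le f$ and $\Delta(f')=0$. Assumption \ref{asp:strong} forces $f'=f$. Thus $f\in\QQ(e)\subset L$.

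By Claim 2 and Lemma \ref{lem:escaping}(ii), no monotone connecting orbit starts at an invariant measure in $[e,e']$. By Theorem \ref{thm:DH}, between any two ordered invariant measures of $[e,e']$ there is a third. Take a maximal totally ordered set of invariant measures in $[e,e']$. It is compact and contains $e$ and $e'$. The map $f\mapsto\bar f$ is injective on it, and by maximality its image has no gaps. So this set is a family as in Lemma \ref{lem:upper}(c). That lemma gives $z\le e$, a contradiction.

\medskip
Finally, let $\nu\in L$. By Claim 1, $\nu$ has a backward orbit $(\nu_t)_{t\le0}$ in $L$. Its limit set as $t\to-\infty$ is compact and invariant, so it contains a minimal set. By Claim 2 and Lemma \ref{lem:escaping}(i), this minimal set is a single invariant measure $e$. Choose $t_n\to\infty$ with $\nu_{-t_n}\to e$. Then $\nu=\Phi_{t_n}\nu_{-t_n}\in\QQ(e)$, and Claim 3 shows that $\nu=e$ is stable.
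\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) For the granular media equation, $xb(x,\mu)\le-xV'(x)-\frac\chi2x^2+\frac\chi2\|\mu\|_2^2$, which gives Assumption \ref{asp:diss}. Assumptions \ref{asp:lip} and \ref{asp:coop} are immediate, and Assumption \ref{asp:strong} holds with $K_0=\chi$. In the two-species model, $\sigma$ is a positive multiple of $I_2$, and
\[
b_j(x,\mu)=x_j-x_j^3-(\chi_1+\chi_2)x_j+\int(\chi_1y_1+\chi_2y_2)\d\mu(y),\qquad j=1,2,
\]
with $\chi_1,\chi_2>0$. All four assumptions hold, with $K_0=\chi_1\wedge\chi_2$.

(ii) In the cited ranges there are several invariant measures at $h=0$, so $\HH\ne\emptyset$ by Theorem \ref{thm:stationary}(iii). In the ranges of \cite[Theorems 1.2 and 1.5]{LQYZ}, $\mu_0$ is the backward limit of a connecting orbit, so it is not stable. Theorem \ref{thm:coexistence} gives $L_0\subset\{\mu_{-1},\mu_1\}$. The symmetry $x\mapsto-x$ preserves $\Pi^N_0$ and exchanges these two measures, so their weights are equal.
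\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Enumerate $S$ as $h_1,h_2,\dots$. Let $f\colon\R\to\R$ be the continuous generalised inverse of $h\mapsto h+\sum_{n:h_n<h}2^{-n}$. Then $f$ is nondecreasing and $1$-Lipschitz, and $0\le u-f(u)\le1$. The interval $f^{-1}(h)$ has positive length exactly when $h\in S$.

Take $\sigma=1$ and $b(x,\mu)=-x+\bar\mu-f(\bar\mu)$. Assumptions \ref{asp:lip}--\ref{asp:diss} hold. The invariant measures are the Gaussian laws with variance $\frac12$ and mean in $f^{-1}(h)$, so $\HH\subset S$. The empirical mean $U$ of \eqref{eq:ps} solves
\[
\d U_t=(h-f(U_t))\d t+N^{-1/2}\d B_t
\]
for a Brownian motion $B$. Its stationary density is proportional to $\exp(-2N\int_0^u(f-h))$. For $h\in S$, this law converges to the uniform law on $f^{-1}(h)$. By (L1), the empirical measure then has no deterministic limit, and so $h\in\HH$.
\end{proof}

\begin{appendices}

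\section{Proof of Lemmas \ref{lem:harris} and \ref{lem:mixing}}\label{app}

Both lemmas follow from the argument of Hairer-Mattingly \cite{HM}. We repeat it in order to keep track of the constants.

Let $P$ be a Markov kernel and $V\ge0$ a function with $PV\le qV+B$, where $0<q<1\le B$. Suppose that, for some $p\in(0,1]$,
\begin{equation}\label{eq:overlap}
P(x,A)+P(y,A^c)\ge p\quad\text{for all Borel }A,\qquad\text{whenever }S:=V(x)+V(y)\le\frac{4B}{1-q}.
\end{equation}
Put $s=p/(2B)$. Let $\mathsf d(x,y)=2+sS$ for $x\ne y$, and $\mathsf d(x,x)=0$. Let $(X,Y)$ be a maximal coupling of $P(x,\cdot)$ and $P(y,\cdot)$. If $S\le4B/(1-q)$, then $\bE\,\mathsf d(X,Y)\le2-p+qsS$. Otherwise $\bE\,\mathsf d(X,Y)\le2+\frac{1+q}2sS$, and $sS\ge2p$. In both cases,
\begin{equation}\label{eq:contraction}
\bE\,\mathsf d(X,Y)\le\big(1-\tfrac14p(1-q)\big)\,\mathsf d(x,y).
\end{equation}

To verify \eqref{eq:overlap}, we use Wang's log-Harnack inequality \cite[Theorem 1.1(1)]{Wang}. Consider a non-explosive autonomous SDE on $\R^n$, with continuous drift $F$ and continuous square diffusion matrix $\Sigma$. Suppose that
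\[
2\inp{x-y}{F(x)-F(y)}+|\Sigma(x)-\Sigma(y)|^2\le K'|x-y|^2,\qquad\Sigma^\top\Sigma\ge\underline\sigma I_n .
\]
Then $P_1\log f(y)\le\log P_1f(x)+C|x-y|^2$ for all bounded measurable $f\ge1$, where $C$ depends only on $K'$ and $\underline\sigma$. Equivalently, $\mathrm{Ent}(P_1(y,\cdot)|P_1(x,\cdot))\le C|x-y|^2$. The Bretagnolle-Huber inequality turns this into
\begin{equation}\label{eq:BH}
P_1(x,A)+P_1(y,A^c)\ge\tfrac12\,\e^{-C|x-y|^2}.
\end{equation}
We may replace $\sigma$ by the Lipschitz matrix $(\sigma\sigma^\top)^{1/2}$ without changing any law. So \eqref{eq:BH} holds for the frozen equation with drift $b(\cdot,\delta_0)$. It also holds for \eqref{eq:ps}, with $C$ independent of $N$.

\begin{proof}[Proof of Lemma \ref{lem:harris}]
Take $V(x)=|x|^2$ and $P=P^v_{s,s+1}$. The Lyapunov bound follows from \eqref{eq:lyap}. Let $P_1$ be the kernel for the drift $b(\cdot,\delta_0)$. Since $v-b(\cdot,\delta_0)$ is bounded uniformly over $\VV_R$, Girsanov's theorem and the Cauchy-Schwarz inequality give $P_1(x,A)^2\le CP(x,A)$. By \eqref{eq:BH}, condition \eqref{eq:overlap} holds with $p$ independent of $v$ and $s$. Iterating \eqref{eq:contraction} gives a coupling with
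\[
\bE|X_n-Y_n|^2\le C\e^{-2cn}(1+|x|^2+|y|^2).
\]
This proves the lemma for integer $t-s$. Lemma \ref{lem:comparison}(ii) covers the remaining times.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mixing}]
Lemma \ref{lem:moment} and the Krylov-Bogoliubov theorem provide a stationary law with the stated exponential moment. Take $V(\bx)=|\bx|^2/N$, and let $P$ be the time-one kernel of \eqref{eq:ps}. By \eqref{eq:lyap}, the Lyapunov bound holds with $q=\e^{-(\alpha-\beta)}$ and $B=1+\gamma_h/(\alpha-\beta)$. The pairs in \eqref{eq:overlap} satisfy $|\bx-\by|^2\le8BN/(1-q)$. So \eqref{eq:BH} gives \eqref{eq:overlap} with $p=\e^{-C'N}$, where $C'$ is independent of $N$. Iterate \eqref{eq:contraction} and integrate over $\by$ with respect to the stationary law. This gives the total variation bound, and hence uniqueness.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}
\small

\bibitem{BH} M. Bena\"im and M. W. Hirsch, \emph{Stochastic approximation algorithms with constant step size whose average is cooperative}, Ann. Appl. Probab., 9 (1999), pp. 216--241.

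\bibitem{BS} V. S. Borkar and R. Sundaresan, \emph{Asymptotics of the invariant measure in mean field models with jumps}, Stoch. Syst., 2 (2012), pp. 322--380.

\bibitem{BD} M. Bou\'e and P. Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab., 26 (1998), pp. 1641--1659.

\bibitem{BuS} O. Butkovsky and M. Scheutzow, \emph{Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting}, Comm. Math. Phys., 379 (2020), pp. 1001--1034.

\bibitem{CC} S. Chan-ashing and Q. Cormier, \emph{Metastable confinement of particle systems near linearly stable McKean-Vlasov equilibria}, arXiv:2610.13655.

\bibitem{CA} P. Chebotarev and R. Agaev, \emph{Forest matrices around the Laplacian matrix}, Linear Algebra Appl., 356 (2002), pp. 253--274.

\bibitem{Dawson} D. A. Dawson, \emph{Critical dynamics and fluctuations for a mean-field model of cooperative behavior}, J. Statist. Phys., 31 (1983), pp. 29--85.

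\bibitem{DG87} D. A. Dawson and J. G\"artner, \emph{Large deviations from the McKean-Vlasov limit for weakly interacting diffusions}, Stochastics, 20 (1987), pp. 247--308.

\bibitem{DG89} D. A. Dawson and J. G\"artner, \emph{Large deviations, free energy functional and quasi-potential for a mean field model of interacting diffusions}, Mem. Amer. Math. Soc., 78 (1989), no. 398.

\bibitem{DT} F. Delarue and A. Tse, \emph{Uniform in time weak propagation of chaos on the torus}, Ann. Inst. Henri Poincar\'e Probab. Stat., 61 (2025).

\bibitem{DGPS} M. G. Delgadino, R. S. Gvalani, G. A. Pavliotis and S. A. Smith, \emph{Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions}, Comm. Math. Phys., 401 (2023), pp. 275--323.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

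\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, \emph{Synchronization by noise for order-preserving random dynamical systems}, Ann. Probab., 45 (2017), pp. 1325--1350.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011, pp. 109--117.

\bibitem{Hirsch} M. W. Hirsch, \emph{Stability and convergence in strongly monotone dynamical systems}, J. Reine Angew. Math., 383 (1988), pp. 1--53.

\bibitem{JSW} J. Jiang, X. Sheng and Y. Wang, \emph{Stochastic stability of monotone dynamical systems. I. The irreducible cooperative systems}, arXiv:2412.19977.

\bibitem{LM} J. L. Lebowitz and A. Martin-L\"of, \emph{On the uniqueness of the equilibrium state for Ising spin systems}, Comm. Math. Phys., 25 (1972), pp. 276--282.

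\bibitem{LQYZ} C. Liu, B. Qu, J. Yao and Y. Zhi, \emph{Connecting orbits in cooperative McKean-Vlasov SDEs}, arXiv:2407.18853.

\bibitem{Malrieu} F. Malrieu, \emph{Logarithmic Sobolev inequalities for some nonlinear PDE's}, Stochastic Process. Appl., 95 (2001), pp. 109--132.

\bibitem{Mon} P. Monmarch\'e, \emph{Long-time propagation of chaos and exit times for metastable mean-field particle systems}, arXiv:2503.00157.

\bibitem{QYZ} B. Qu, J. Yao and Y. Zhi, \emph{Global dynamics of granular media equations via stochastic order}, arXiv:2411.01364.

\bibitem{Ruelle} D. Ruelle, \emph{Small random perturbations of dynamical systems and the definition of attractors}, Comm. Math. Phys., 82 (1981), pp. 137--151.

\bibitem{Smale} S. Smale, \emph{On the differential equations of species in competition}, J. Math. Biol., 3 (1976), pp. 5--7.

\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, in \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991, pp. 165--251.

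\bibitem{Wang} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab., 39 (2011), pp. 1449--1467.

\bibitem{YS} S. Yasodharan and R. Sundaresan, \emph{Large-time behaviour and the second eigenvalue problem for finite-state mean-field interacting particle systems}, Adv. in Appl. Probab., 55 (2023), pp. 85--125.

\end{thebibliography}

\end{document}
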